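\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rg}{\mathbf{g}}
\newcommand{\rh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\trho}{\widetilde{\varrho}}
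\newcommand{\TT}{\mathrm{TT}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\Fw}{\mathcal{F}_{\mathrm{w}}}
\newcommand{\WF}{\mathrm{WF}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Kerc}{\Ker_{\mathrm{c}}}
\newcommand{\Ranc}{\Ran_{\mathrm{c}}}

\title[Euclidean vacuum for linearized gravity: a short proof]{The Euclidean vacuum for linearized gravity\\ on de Sitter space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'erard and Wrochna proved that the Cauchy surface covariances of the Euclidean vacuum for linearized gravity on $dS^4$ are weakly gauge invariant and Hadamard but not positive, and that removing six modes gives an $O(4)$-invariant Hadamard state. We give a short, self-contained proof. It rests on a count of $SO(4)$ multiplicities, a formula for the covariances on pure gauge data, and one contour shift. We also show that strong gauge invariance requires removing the boost modes as well, and that the resulting state is de Sitter invariant on the algebra of observables.
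\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
A physical state for linearized gravity has to be positive, gauge invariant and Hadamard, and it is difficult to achieve all three at once. In the algebraic framework of \cite{FH,HS}, such states have been constructed by pseudodifferential methods on spacetimes with a compact Cauchy surface \cite{G} and on asymptotically flat spacetimes \cite{GMoW}.

De Sitter space
\[
M=dS^4=\rr_t\times\bS^3,\qquad \rg=-dt^2+\cosh^2(t)\,\rh,
\]
where $\rh$ is the round metric, carries a canonical candidate. The substitution $t=\ii s$ turns $M$ into the sphere $\bS^4$, and the linearized Einstein operator in harmonic gauge $D_2$ into an invertible elliptic operator $\tD_2$. The associated \emph{Euclidean vacuum} has a long history in physics, see e.g.\ \cite{A,FaH,Mo}. Its rigorous analysis is due to G\'erard and Wrochna \cite{GW}, and our purpose is to give a simpler proof of their main results.

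We first describe the objects involved; details are in Sects.~\ref{s:lg} and \ref{s:cal}. Cauchy data on $\Sigma=\{t=0\}$ carry a Hermitian form $\bq$, the physical charge. Gauge transformations and the harmonic gauge condition act on Cauchy data by operators $K_\Sigma$ and $K_\Sigma^\dagger$. We set
\[
\cE=\Ker K_\Sigma^\dagger,\qquad \cF=\Ran K_\Sigma,\qquad \Fw=\Ran K_\Sigma K_\Sigma^\dagger,
\]
so that $\Fw\subset\cF\subset\cE$, and we write $\cE_\TT$, $\cF_\TT$ for the traceless elements of $\cE$, $\cF$.

The surface $\Sigma$ is also the equator of $\bS^4$. The \emph{Calder\'on projectors} $c^\pm$ split Cauchy data into traces of solutions of $\tD_2v=0$ in the two hemispheres. The Euclidean vacuum has Cauchy surface covariances $\lambda^\pm(f,g)=\pm\bq(f,c^\pm g)$, and spacetime covariances denoted by $\Lambda^\pm$. The conditions examined in \cite{GW} are:
\[
\begin{array}{rl}
1)& c^++c^-=1,\\[1mm]
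2)& \bq(c^\pm f,g)=\bq(f,c^\pm g),\\[1mm]
3)& c^\pm\Fw\subset\cF\quad\text{(weak gauge invariance)},\\[1mm]
4)& \lambda^\pm(f,f)\geq0\ \text{ for } f\in\cE_\TT\quad\text{(positivity)}.
\end{array}
\]
Our 1)--3) are slightly stronger than in \cite{GW}, where 1) and 2) are required only on $\cE_\TT$ and pure trace terms are allowed in 3).

Let $1-\Pi$ be the $L^2$-orthogonal projection on the data whose two entries have the form $dt\otimes\beta+\beta\otimes dt$, with $\beta$ a Killing $1$-form of $\bS^3$. Thus $\Pi$ is the projection called $\pi$ in \cite[Def.~8.1]{GW}. We set $\cE_{\TT,4}=(1-\Pi)\cE_\TT$.

\begin{theorem}[cf.\ {\cite[Thm.~1.2]{GW}}]\label{t:1}
The operators $c^\pm$ satisfy \emph{1)--3)} and the Hadamard condition, but not \emph{4)}. In fact $\cE_{\TT,4}$ is a six-dimensional subspace of $\cF_\TT$ on which $\lambda^+$ and $\lambda^-$ are negative definite. Hence $\lambda^\pm$ are not the covariances of a state on $\cE_\TT$, and they do not descend to $\cE_\TT/\cF_\TT$.
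\end{theorem}

\begin{theorem}[cf.\ {\cite[Thm.~1.3]{GW}}]\label{t:2}
The forms $\lambda_\md^\pm(f,g)=\lambda^\pm(\Pi f,\Pi g)$ are positive on $\cE_\TT$ and define a Hadamard state $\omega_\md$ for linearized gravity on $dS^4$. This state is invariant under $O(4)$.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item[(a)] Under $SO(4)$ every isotypic component of Cauchy data is finite-dimensional. Comparing dimensions shows that $\cE=\cF$ in all components except those of transverse traceless tensors on $\bS^3$, where positivity follows from Green's formula.
\item[(b)] On $\cF$ the covariances are given by the formula
\[
\lambda^\pm(K_\Sigma f,K_\Sigma f)=\|\xi_f^{\rm odd}\|^2-\|\xi_f^{\rm even}\|^2 .
\]
Here $\xi_f$ is a Killing $1$-form on $\bS^4$, and parity refers to the reflection in the equator. This explains both 3) and the failure of 4).
\item[(c)] A mode which is regular at the pole of a hemisphere is holomorphic in a strip of width $\pi$, whose second edge is again de Sitter space. Shifting a contour across this strip gives the Hadamard condition.
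\end{itemize}
These steps replace the component formulas for $K_\Sigma$ and $K_\Sigma^\dagger$, the parametrization of $\cE_\TT$ and $\cF_\TT$, the spectra of Lichnerowicz Laplacians on tensors, and the theory of Calder\'on projectors for non-invertible operators, all used in \cite{GW}. They also replace the pseudodifferential proof of the Hadamard property that \cite{GW} imports from \cite{GMW}. Besides the standard formalism recalled in Sect.~\ref{s:lg}, we use only textbook facts about elliptic and hyperbolic equations, wavefront sets and compact groups.

The proof also corrects two statements which accompany the main theorems in \cite{GW}. Let $1-\Pi'$ be the finite rank projection on the data that transform under $SO(4)$ like Killing $1$-forms of $dS^4$, that is, like rotations or like boosts. The spaces $\Kerc\delta$ and $\cV_P$ below are those of conserved test tensors and of linear observables, see Subsect.~\ref{ss:quant}.

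\begin{proposition}\label{p:extra}
\leavevmode
\begin{enumerate}
\item The forms $\lambda^\pm_\md$ do not vanish on $\cF_\TT$. If $\Pi$ is replaced by $\Pi'$, then Theorem~\ref{t:2} remains true and the modified forms vanish on $\cE\times\cF$ (strong gauge invariance).
\item For both $\Pi$ and $\Pi'$, the modified spacetime covariances coincide with $\Lambda^\pm$ on $\Kerc\delta$. In particular $\omega_\md$, as a state on the CCR algebra of $\cV_P$, is invariant under $SO^\uparrow(1,4)$.
\end{enumerate}
\end{proposition}

Part (1) shows that the strong gauge invariance asserted in \cite[Thm.~8.2\,(4)]{GW} holds for $\Pi'$ and not for $\Pi$, see Remark~\ref{r:sign}. Part (2) shows that conserved test tensors never detect the negative modes. The assertion in \cite{GW} that the Euclidean Green's function defines no state must therefore be understood in the precise sense of Theorem~\ref{t:1}: it is true for $\lambda^\pm$ on $\cE_\TT$, but not for $\Lambda^\pm$ on $\cV_P$. Likewise, the loss of de Sitter invariance noted in \cite{GW} concerns the modified covariances and not the state on $\cV_P$.

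Several ideas are borrowed. The use of Calder\'on projectors comes from \cite{GW2,GMW,GW}. The projection $\Pi$ and the arguments for 2), for positivity on transverse traceless tensors and for Lemma~\ref{l:inv} follow \cite{GW}. That only tensor harmonics carry physical degrees of freedom is familiar from mode expansions \cite{HW} and from the representation theory of $SO(1,4)$, see e.g.\ \cite{S}. The special role of the modes attached to Killing fields is discussed in \cite{GHL}. Step (c) is a global time variant of the antipodal condition of \cite{BEM}, and holomorphic extension was used to prove the Hadamard property for scalar fields in \cite{GW2}. Finally, Prop.~\ref{p:extra}\,(2) agrees with the conclusions reached by explicit computations in \cite{FaH,Mo}.

\subsection{Plan of the paper}
Sect.~\ref{s:lg} recalls the formalism, and Sect.~\ref{s:cal} constructs $c^\pm$. Step (a) is in Sect.~\ref{s:phys}. Sect.~\ref{s:eucl} contains steps (b) and (c) and proves Theorem~\ref{t:1}. Theorem~\ref{t:2} and Prop.~\ref{p:extra} are proved in Sect.~\ref{s:mod}.

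\subsection{Notation}
Sesquilinear forms are antilinear in the first argument. The subscript ${\rm c}$ in $\Kerc$, $\Ranc$ means that the operator acts on compactly supported smooth sections. Operators on $\bS^4$ carry a tilde. Our $c^\pm$, $\bq$, $K_\Sigma$ are the $c_2^\pm$, $\bq_{I,2}$, $K_{21\Sigma}$ of \cite{GW}.

\section{Linearized gravity}\label{s:lg}

\subsection{Operators}
Let $V_k$ be the bundle of complex symmetric $(0,k)$-tensors on $M$, with the Hermitian form $(u|v)=k!\,\bar u^{a_1\dots a_k}v_{a_1\dots a_k}$. A subscript on such a form indicates the domain of integration. Let $d$ be the symmetrized covariant derivative and $\delta$ its formal adjoint, $(\delta u)_{a_2\dots a_k}=-k\nabla^au_{aa_2\dots a_k}$. The trace reversal is $Iu=u-\frac12\rg\tr u$, and gauge transformations are generated by $K=Id$, acting on $1$-forms. We set
\[
D_1=-\square-3\ \text{ on }V_1,\qquad D_2=-\square+2-2\rg\tr\ \text{ on }V_2,\qquad P=D_2-K\delta .
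\]
The linearized Einstein equation is $Pu=0$, and the harmonic gauge condition is $\delta u=0$. The following standard identities \cite{FH,HS} hold in either signature:
\begin{equation}\label{e:id}
\delta K=D_1,\qquad D_2K=KD_1,\qquad \delta D_2=D_1\delta,\qquad D_2I=ID_2 .
\end{equation}
The passage to the traceless gauge \cite{FH} is made by
\begin{equation}\label{e:R}
R=1+\tfrac16K\delta(1-I)=1-\tfrac16Kd\tr .
\end{equation}
It commutes with $D_2$. Since $\tr K=\delta$, we have $\tr R=(1+\frac16\square)\tr=-\frac16\tr D_2$.

\subsection{Cauchy data}
For $k=1,2$ let $\cC_k=C^\infty(\Sigma;V_k\otimes\cc^2)$ and $\varrho u=(u|_\Sigma,\ii^{-1}\nabla_{\p_t}u|_\Sigma)$. We denote by $U_kf$ the solution of $D_ku=0$ with $\varrho u=f$, and by $G_k$ the retarded minus advanced propagator. Recall from \cite{BGP} that $\varrho G_k:C_0^\infty(M;V_k)\to\cC_k$ is continuous and onto, with kernel $\Ranc D_k$, and that $\Kerc D_k=\{0\}$. The intertwining relations in \eqref{e:id} also hold with $G_k$ in place of $D_k$.

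The charges are the non-degenerate Hermitian forms
\[
\bq_k(f,g)=(f_0|g_1)_\Sigma+(f_1|g_0)_\Sigma,\qquad \bq(f,g)=\bq_2(f,Ig).
\]
Green's formula gives
\begin{equation}\label{e:qG}
\bq_k(\varrho G_k\phi,f)=\ii(\phi|U_kf)_M .
\end{equation}
If $A$ maps solutions of $D_j$ to solutions of $D_k$, we set $A_\Sigma=\varrho AU_j$, and we write $K_\Sigma^\dagger=\delta_\Sigma$. Taking $g=\varrho G_1\phi$ and using \eqref{e:id}, \eqref{e:qG}, we get
\begin{equation}\label{e:adj}
\bq(f,K_\Sigma g)=\bq_1(K_\Sigma^\dagger f,g),\qquad K_\Sigma^\dagger K_\Sigma=0 .
\end{equation}
Thus $\cF\subset\cE$, and $\cE$ is the $\bq$-orthogonal of $\cF$. By \eqref{e:R},
\begin{equation}\label{e:RS}
\Ran(R_\Sigma-1)\subset\Fw,\qquad R_\Sigma\cE\subset\cE_\TT .
\end{equation}

\subsection{Quantization}\label{ss:quant}
The algebra of observables is the CCR algebra of the space $\cV_P=\Kerc\delta/\Ranc P$, with the Hermitian form induced by $Q(u,v)=\bq(\varrho G_2u,\varrho G_2v)$. Two continuous Hermitian forms $\Lambda^\pm_\omega$ on $C_0^\infty(M;V_2)$, vanishing on $\Ranc D_2$, are \emph{spacetime covariances} of a quasi-free state $\omega$ if
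\begin{equation}\label{e:state}
\begin{array}{rl}
i)&\Lambda_\omega^+-\Lambda_\omega^-=Q\ \text{ on }\Kerc\delta,\\[1mm]
ii)&\Lambda_\omega^\pm=0\ \text{ on }\Kerc\delta\times\Ranc P,\\[1mm]
iii)&\Lambda_\omega^\pm\geq0\ \text{ on }\Kerc\delta .
\end{array}
\end{equation}
The \emph{Hadamard condition} is $\WF(\Lambda_\omega^\pm)'\subset\cN^\pm\times\cN^\pm$, where $\cN^\pm$ consists of the null covectors $\zeta$ with $\pm\zeta(\p_t)>0$. For the operators $c^\pm$, the Hadamard condition of \cite{GW} is implied by $\WF(U_2c^\pm)'\subset\cN^\pm\times T^*\Sigma$. We will prove both versions. Note that
\begin{equation}\label{e:test}
\varrho G_2\Kerc\delta\subset\cE,\qquad \varrho G_2P=-K_\Sigma K_\Sigma^\dagger\varrho G_2 .
\end{equation}

\section{Wick rotation and Calder\'on projectors}\label{s:cal}

\subsection{Wick rotation}
Parallel transport along the $t$-lines identifies a section $u$ of $V_k$ with a function $t\mapsto u(t)\in C^\infty(\Sigma;V_k)$. For $X$ tangent to $\Sigma$, the connection of the warped product $\rg$ then reads
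\[
\nabla_{\p_t}=\p_t,\qquad \nabla_X=\vec\nabla_X+\sinh(t)B(X).
\]
Here $\vec\nabla$ is the Levi-Civita connection of $\rh$, extended by $\vec\nabla dt=0$, and $B(X)$ is the action on tensors of the infinitesimal boost $\p_t\mapsto X$, $Y\mapsto\rh(X,Y)\p_t$. Consequently
\begin{equation}\label{e:ode}
D_2=\p_t^2+3\tanh(t)\,\p_t+\frac{\vec\nabla^*\vec\nabla+\sinh(t)A_1+\sinh^2(t)A_0}{\cosh^2(t)}+2-2\rg\tr,
\end{equation}
where $A_j$ is a $t$-independent, $SO(4)$-equivariant differential operator of order $j$ on $\Sigma$. We will not need its expression.

On $\bS^4\subset\rr^5$ consider the great circles $\gamma_\omega(s)=(\sin s,\cos(s)\,\omega)$, $\omega\in\Sigma$, and the hemispheres $\Omega^\pm=\{\pm x^0>0\}$. We identify Euclidean and Lorentzian tensors over $\Sigma$ by $dt=\ii\,ds$, and we use parallel transport along $\gamma_\omega$. The Euclidean connection is then given by the formula above with $t=\ii s$. The same is therefore true of $\tD_k$, $\tK$ and $\widetilde\delta$. We set $\trho v=(v|_\Sigma,-\p_sv|_\Sigma)$.

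A formal power series $v$ in $s$ with $\tD_kv=0$ is determined by $f=\trho v$, so it is the Taylor series of $U_kf$ evaluated at $t=\ii s$. For such a series we thus have
\begin{equation}\label{e:wick}
\trho\tK v=K_\Sigma\trho v\quad(k=1),\qquad \trho\,\widetilde\delta v=K_\Sigma^\dagger\trho v\quad(k=2).
\end{equation}

\subsection{Green's formulas}
Let $\langle\cdot|\cdot\rangle$ be the Riemannian scalar product of tensors, with the same factor $k!$, and let $\theta$ be the pull-back by the reflection $x^0\mapsto-x^0$. Over $\Sigma$, $\theta$ changes the sign of $dt$, and $(a|b)=\langle\theta a|b\rangle$. For $b$ smooth on $\overline{\Omega^\pm}$ and $a$ smooth on $\overline{\Omega^\mp}$, Green's formula therefore takes the form
\begin{equation}\label{e:green}
\langle\theta a|\tD_kb\rangle_{\Omega^\pm}-\langle\theta\tD_ka|b\rangle_{\Omega^\pm}=\mp\,\bq_k(\trho a,\trho b).
\end{equation}
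If $v$ is smooth on $\overline{\Omega^\pm}$ and traceless, with $\tD_2v=0$ and $\trho v=g$, one integration by parts gives
\begin{equation}\label{e:energy}
\pm\langle g_0|g_1\rangle_\Sigma=\|\nabla v\|^2_{\Omega^\pm}+2\|v\|^2_{\Omega^\pm}.
\end{equation}

\begin{lemma}\label{l:ker}
$\Ker\tD_2=\{0\}$, and $\Ker\tD_1$ is the space $\widetilde\cK$ of Killing $1$-forms of $\bS^4$.
\end{lemma}
\begin{proof}
On traceless tensors $\tD_2=\nabla^*\nabla+2>0$. On multiples of the metric it acts as the scalar operator $-\Delta-6$, and $6$ is not among the eigenvalues $n(n+3)$ of $-\Delta$. This proves the first claim. By \eqref{e:id}, $\tD_1w=0$ implies $\tD_2\tK w=0$ and hence $\tK w=0$. The converse follows from $\tD_1=\widetilde\delta\tK$.
\end{proof}

\subsection{Calder\'on projectors}

\begin{lemma}\label{l:split}
Let $k\in\{1,2\}$ and $f\in\cC_k$. There exist $\xi_f\in\Ker\tD_k$ and sections $v^\pm$, smooth on $\overline{\Omega^\pm}$, such that
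\begin{equation}\label{e:split}
\tD_kv^\pm=\pm\xi_f,\qquad \trho v^++\trho v^-=f .
\end{equation}
The element $\xi_f$ is determined by
\begin{equation}\label{e:xi}
\langle\theta\eta|\xi_f\rangle_{\bS^4}=-\bq_k(\trho\eta,f),\qquad \eta\in\Ker\tD_k .
\end{equation}
If $k=2$, then $\xi_f=0$, and $v^\pm$ are unique and depend continuously on $f$.
\end{lemma}
\begin{proof}
By Borel's lemma there is a smooth section $\phi$ on $\bS^4$ whose Taylor series at $\Sigma$ is the formal solution with data $f$. Then $1_{\Omega^+}\tD_k\phi$ is smooth. Since $\tD_k$ is elliptic and selfadjoint, we can write
\[
1_{\Omega^+}\tD_k\phi=\tD_k\psi+\xi_f
\]
with $\psi$ smooth and $\xi_f\in\Ker\tD_k$. The sections $v^+=\phi-\psi$ and $v^-=\psi$ satisfy \eqref{e:split}. By \eqref{e:green} we have $\langle\theta\eta|\xi_f\rangle_{\Omega^\pm}=-\bq_k(\trho\eta,\trho v^\pm)$, and adding these two identities gives \eqref{e:xi}.

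Let $k=2$. For any solution of \eqref{e:split}, Green's formula shows that
\begin{equation}\label{e:jump}
\tD_2(1_{\Omega^+}v^+-1_{\Omega^-}v^-)=-\trho^{\,*}(-f_1,f_0)
\end{equation}
as distributions, where $\trho^{\,*}$ is the Hilbertian adjoint. Uniqueness follows from Lemma~\ref{l:ker}. Thus $(v^+,v^-)\mapsto f$ is a continuous bijection of Fr\'echet spaces, and its inverse is continuous by the open mapping theorem.
\end{proof}

\begin{definition}
For $f\in\cC_2$ we set $c^\pm f=\trho v^\pm$. The Euclidean vacuum has covariances
\[
\lambda^\pm(f,g)=\pm\bq(f,c^\pm g),\qquad \Lambda^\pm(u,v)=\lambda^\pm(\varrho G_2u,\varrho G_2v).
\]
\end{definition}

Solving \eqref{e:jump} with $\tD_2^{-1}$ gives the formula which defines $c^\pm$ in \cite[Defs.~4.2, 7.1]{GW}.

\begin{proposition}\label{p:cal}
The operators $c^\pm$ are continuous projections which commute with $I$ and with $O(4)$. They satisfy \emph{1)} and \emph{2)}, and $\lambda^\pm(f,g)=\pm\bq(c^\pm f,c^\pm g)$.
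\end{proposition}
\begin{proof}
Property 1) holds by construction, and the first sentence follows from the uniqueness and continuity in Lemma~\ref{l:split}. Applying \eqref{e:green} to two solutions gives $\bq(c^\mp f,c^\pm g)=\bq_2(c^\mp f,c^\pm Ig)=0$. Together with 1), this implies the remaining claims.
\end{proof}

\section{Properties of the physical space}\label{s:phys}

\subsection{Isotypic components}
We recall some facts about $SO(4)$, see e.g.\ \cite[Ch.~IX]{K}. Its irreducible representations, or \emph{types}, are labelled by pairs of integers $\sigma=(\ell,m)$ with $|m|\leq\ell$. The restriction of $(\ell,m)$ to $SO(3)$ contains each of the spins $|m|,\dots,\ell$ exactly once. By Frobenius reciprocity, $(\ell,m)$ occurs in the sections of the spin $j$ bundle over $\Sigma=SO(4)/SO(3)$ once if $|m|\leq j\leq\ell$, and not at all otherwise.

We denote isotypic components by a superscript $\sigma$. The spaces $\cC_k^\sigma$ are finite-dimensional, and $f=\sum_\sigma f^\sigma$ converges in $\cC_k$. All our operators preserve types. Different types are orthogonal for $\bq_k$, $\bq$ and $\lambda^\pm$, since these forms are invariant.

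The Killing $1$-forms of $M$, or of $\bS^4$, form the representation $\Lambda^2\cc^4\oplus\cc^4$. The six rotations have types $(1,1)$ and $(1,-1)$, and on $\bS^4$ they are even under $\theta$. The four boosts have type $(1,0)$, and their counterparts $x^jdx^0-x^0dx^j$ on $\bS^4$ are odd.

\subsection{Counting multiplicities}

\begin{proposition}\label{p:count}
Let $\sigma=(\ell,m)$.
\begin{enumerate}
\item If $|m|\leq1$, then $\cE^\sigma=\cF^\sigma$.
\item If $|m|=2$, then $\cC_2^\sigma\subset\cE_\TT$, and its elements are traceless and have no $dt$ components. Types with $|m|>2$ do not occur.
\item $\Ran(1-\Pi)=\cC_2^{(1,1)}\oplus\cC_2^{(1,-1)}$. The space $\cE_{\TT,4}=\cF^{(1,1)}\oplus\cF^{(1,-1)}$ is contained in $\cF_\TT$, and each summand is irreducible of dimension $3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Over $\Sigma$ the fibre of $V_1$ consists of the spins $0,1$, and that of $V_2$ of the spins $0,0,1,2$. The spin $1$ part of $V_2$ is made of the tensors $dt\otimes\beta+\beta\otimes dt$, and the spin $2$ part of the traceless spatial tensors. The kernel of $K_\Sigma$ consists of the data of Killing $1$-forms. By \eqref{e:adj}, $\cE^\sigma$ is the orthogonal of $\cF^\sigma$ for the non-degenerate form $\bq$ on $\cC_2^\sigma$. Hence
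\[
\dim\cF^\sigma=\dim\cC_1^\sigma-\dim(\Ker K_\Sigma)^\sigma,\qquad \dim\cE^\sigma=\dim\cC_2^\sigma-\dim\cF^\sigma .
\]
Since Cauchy data have two entries, we obtain the following multiplicities, where $\ell\geq2$:
\[
\begin{array}{c|c|ccc|cc}
\sigma&\text{spins }j\leq2&\cC_1&\cC_2&\Ker K_\Sigma&\cF&\cE\\ \hline
(0,0)&0&2&4&0&2&2\\
(1,0)&0,1&4&6&1&3&3\\
(1,\pm1)&1&2&2&1&1&1\\
(\ell,0)&0,1,2&4&8&0&4&4\\
(\ell,\pm1)&1,2&2&4&0&2&2\\
(\ell,\pm2)&2&0&2&0&0&2
\end{array}
\]
As $\cF\subset\cE$, the first five rows prove (1). The last row proves (2). The third row proves (3), because the Killing $1$-forms of $\bS^3$ form the representation $(1,1)\oplus(1,-1)$.
\end{proof}

\section{The Euclidean vacuum on de Sitter space}\label{s:eucl}

In this section we prove Theorem~\ref{t:1}. Properties 1) and 2) were shown in Prop.~\ref{p:cal}. Property 3) is in Prop.~\ref{p:gauge}, the statements on $\cE_{\TT,4}$ are in Props.~\ref{p:count} and \ref{p:sign}, and the Hadamard condition is Prop.~\ref{p:had}.

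\subsection{Gauge invariance}
Consider the map $\cC_1\ni f\mapsto\xi_f\in\widetilde\cK$ of Lemma~\ref{l:split}. By \eqref{e:xi} it is linear and $SO(4)$-equivariant. It is also onto. Indeed, if $\theta\eta$ is orthogonal to its range then $\trho\eta=0$, and a Killing form vanishing to first order at a point is zero.

\begin{proposition}\label{p:gauge}
For $f,g\in\cC_1$ we have
\begin{equation}\label{e:key}
\lambda^\pm(K_\Sigma f,K_\Sigma g)=-\langle\theta\xi_f|\xi_g\rangle_{\bS^4}.
\end{equation}
If $\xi_f=0$, then $c^\pm K_\Sigma f\in\cF$. This is the case for all $f\in\Ran K_\Sigma^\dagger$. Therefore \emph{3)} holds and $\lambda^\pm=0$ on $\cE\times\Fw$.
\end{proposition}
\begin{proof}
Let $v^\pm$ be as in \eqref{e:split}. Since $\xi_f$ is Killing, $\tD_2\tK v^\pm=\pm\tK\xi_f=0$. The sum of the Taylor series of $v^+$ and $v^-$ at $\Sigma$ is a formal solution of $\tD_1v=0$ with data $f$. By \eqref{e:wick}, it follows that $\trho\tK v^++\trho\tK v^-=K_\Sigma f$. So $\tK v^\pm$ is the pair attached to $K_\Sigma f$ by Lemma~\ref{l:split}, and
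\[
c^\pm K_\Sigma f=\trho\tK v^\pm,\qquad K_\Sigma^\dagger c^\pm K_\Sigma f=\trho\,\widetilde\delta\tK v^\pm=\trho\tD_1v^\pm=\pm\trho\xi_f .
\]
Using 2), \eqref{e:adj} and \eqref{e:xi}, we obtain
\[
\lambda^\pm(K_\Sigma f,K_\Sigma g)=\pm\bq_1(K_\Sigma^\dagger c^\pm K_\Sigma f,g)=\bq_1(\trho\xi_f,g)=-\langle\theta\xi_f|\xi_g\rangle_{\bS^4}.
\]
If $\xi_f=0$, then $\tD_1v^\pm=0$, so $c^\pm K_\Sigma f=K_\Sigma\trho v^\pm\in\cF$. Finally, for $\eta\in\widetilde\cK$ we have $K_\Sigma\trho\eta=0$. Hence $\trho\eta$ is $\bq_1$-orthogonal to $\Ran K_\Sigma^\dagger$, and \eqref{e:xi} gives $\xi_f=0$ on this space.
\end{proof}

\subsection{Positivity}

\begin{proposition}\label{p:sign}
Both $\lambda^+$ and $\lambda^-$ are negative definite on $\cE^{(1,1)}$ and $\cE^{(1,-1)}$, and positive semi-definite on $\cE^\sigma$ for every other type $\sigma$. They are non-zero on $\cE^{(1,0)}$.
\end{proposition}
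\begin{proof}
Let $|m|=2$, $f\in\cC_2^\sigma$ and $g=c^\pm f=\trho v^\pm$. By Prop.~\ref{p:count}\,(2), $g$ is traceless with no $dt$ components, so $\bq(g,g)=2\operatorname{Re}\langle g_0|g_1\rangle_\Sigma$. Since $If=f$, uniqueness in Lemma~\ref{l:split} shows that $v^\pm$ is traceless. Thus $\lambda^\pm(f,f)=\pm\bq(g,g)\geq0$ by \eqref{e:energy}.

Let $|m|\leq1$. Then $\cE^\sigma=K_\Sigma\cC_1^\sigma$, and we apply \eqref{e:key}. As $f$ runs through $\cC_1^\sigma$, $\xi_f$ runs through $\widetilde\cK^\sigma$. For $\sigma=(1,0)$ this space consists of odd forms, and $\lambda^\pm(K_\Sigma f,K_\Sigma f)=\|\xi_f\|^2$. For $\sigma=(1,1)$ or $(1,-1)$ it consists of even forms, and the value is $-\|\xi_f\|^2$. In the latter case $\cE^\sigma$ is irreducible, so the non-zero invariant form $\lambda^\pm$ is definite on it by Schur's lemma. For the remaining types $\widetilde\cK^\sigma=\{0\}$ and $\lambda^\pm=0$ on $\cE^\sigma$.
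\end{proof}

\subsection{Hadamard property}

\begin{lemma}\label{l:contour}
There is a constant $C$ such that for all $f\in\cC_2$ and $\tau\in\rr$,
\begin{equation}\label{e:decay}
\Big\|\int_\rr\e^{-\ii\tau t-t^2}(U_2c^\pm f)(t)\,dt\Big\|_{L^2(\Sigma)}\leq C\min(1,\e^{\pm\pi\tau})\,\|c^\pm f\|_{H^1(\Sigma)} .
\end{equation}
\end{lemma}
\begin{proof}
We treat $c^+$; for $c^-$ one uses the other hemisphere. Norms are those of $L^2(\Sigma)$ for $\langle\cdot|\cdot\rangle$. If $D_2u=0$, then by \eqref{e:ode} the energy
\[
E(t)=\|\p_tu\|^2+\cosh^{-2}(t)\|\vec\nabla u\|^2+\|u\|^2
\]
satisfies $|E'|\leq CE$ on $\rr$. Hence
\begin{equation}\label{e:growth}
\|(U_2g)(t)\|\leq C\e^{C|t|}\|g\|_{H^1(\Sigma)} .
\end{equation}
This gives \eqref{e:decay} for $\tau\geq0$, and shows that both sides of \eqref{e:decay} are continuous in $f$. We may therefore assume that $f$ involves finitely many types. Let $H$ be the finite-dimensional sum of these isotypic components of $C^\infty(\Sigma;V_2)$. By \eqref{e:ode}, $D_2u=0$ is a linear ordinary differential equation in $H$, with coefficients holomorphic on $\{z\in\cc:\cosh z\neq0\}$ and bounded on $\{|\operatorname{Re}z|\geq1\}$.

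Let $v^+$ be given by Lemma~\ref{l:split}. For $0\leq s\leq\pi$, let $\tilde u(s)(\omega)$ be the value of $v^+$ at $\gamma_\omega(s)$, transported back to $\omega$ along $\gamma_\omega$. The map $f\mapsto\tilde u(s)$ is equivariant, so $\tilde u(s)\in H$. Since $\gamma_\omega(\pi-s)=\gamma_{-\omega}(s)$, we have
\[
\tilde u(\pi-s)=J\tilde u(s),
\]
where $(Ja)(\omega)$ is the parallel transport of $a(-\omega)$ to $\omega$ through the north pole. The operator $J$ is unitary.

Solutions of elliptic systems with analytic coefficients are analytic \cite{MN}, so $v^+$ is analytic near the north pole. As point evaluations span the dual of $H$, the function $\tilde u$ is analytic near $s=\pi/2$. Thus $u(\ii s)=\tilde u(s)$ defines a holomorphic function $u(z)$ near $z=\ii\pi/2$, which solves the differential equation for $z\neq\ii\pi/2$. The equation has no other singular point in the strip $|\operatorname{Im}z-\pi/2|<\pi$. So $u$ extends holomorphically to this strip, along the rays issued from $\ii\pi/2$.

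The Cauchy data of $u$ at $z=0$ are $\trho v^+$, hence $u=U_2c^+f$ on $\rr$. By the identity theorem $u(\ii\pi-z)=Ju(z)$. By Gronwall's lemma $u$ grows at most exponentially in $0\leq\operatorname{Im}z\leq\pi$. Cauchy's theorem now gives
\[
\int_\rr\e^{-\ii\tau t-t^2}u(t)\,dt=\e^{\pi\tau}\int_\rr\e^{-\ii\tau t-(t+\ii\pi)^2}Ju(-t)\,dt .
\]
The right-hand side involves only real times, and \eqref{e:growth} yields \eqref{e:decay}.
\end{proof}

\begin{proposition}\label{p:had}
$\WF(U_2c^\pm)'\subset\cN^\pm\times T^*\Sigma$ and $\WF(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm$.
\end{proposition}
\begin{proof}
Let $W=U_2c^\pm T$, where either $T=1$, acting on sections over $Y=\Sigma$, or $T=\varrho G_2$, acting on sections over $Y=M$. In the second case \eqref{e:qG} shows that $\Lambda^\pm$ has the kernel of $\pm\ii IW$. Let $(x,\zeta;y,\zeta')\in\WF(W)'$.

Take smooth sections $\phi$, $\phi'$ compactly supported in charts of $\Sigma$, $Y$. Apply \eqref{e:decay} to $f=T(\e^{\ii y\cdot p'}\phi')$, and pair the integral with $\e^{\ii\omega\cdot p}\phi$. Since $c^\pm T$ is continuous, the Fourier transform of the kernel of $W$, multiplied by $\e^{-t^2}$ and localized by $\phi$ and $\phi'$, is bounded by
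\[
C(1+|p'|)^N\min(1,\e^{\pm\pi\tau})
\]
for some $N$. It decreases rapidly in every closed cone in $\{\pm\tau<0\}$. This remains true after multiplication by a cutoff in $t$, which is a convolution in $\tau$ with a Schwartz function. Hence $\pm\zeta(\p_t)\geq0$.

We now use twice that the wavefront set of a solution lies in the characteristic set of the equation \cite[Thm.~8.3.1]{H}; all principal symbols involved are scalar. First, $D_2W=0$, so $\zeta\in\cN^\pm$ or $\zeta=0$. Second, $W$ intertwines the Lie derivatives along each generator $X$ of $SO(4)$, so $\zeta(X(x))=\zeta'(X(y))$. The generators span the tangent spaces to the spheres $\{t={\rm const}\}$. Hence the spatial parts of $\zeta$ and $\zeta'$ vanish simultaneously.

If $Y=\Sigma$, this excludes $\zeta=0$ and proves the first claim. If $Y=M$, then $\WF(W)'$ is symmetric because $\Lambda^\pm$ is Hermitian, so also $\zeta'\in\cN^\pm$ or $\zeta'=0$. Elements of $\cN^\pm$ have a non-zero spatial part, so neither $\zeta$ nor $\zeta'$ can vanish.
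\end{proof}

\subsection{Invariance under symmetries}
The next lemma is needed only for Prop.~\ref{p:extra}.

\begin{lemma}\label{l:inv}
The forms $\lambda^\pm$ and $\Lambda^\pm$ are invariant under $SO^\uparrow(1,4)$.
\end{lemma}
\begin{proof}
Let $L$ be the Lie derivative along a Killing field of $M$. Its Wick rotation $\widetilde L$ is the Lie derivative along a complex Killing field of $\bS^4$, and it commutes with $\tD_2$. As in \eqref{e:wick}, $\trho\widetilde Lv^\pm=L_\Sigma\trho v^\pm$. So $\widetilde Lv^\pm$ is the pair attached to $L_\Sigma f$, which means that $[L_\Sigma,c^\pm]=0$. The flow of the Killing field induces a group $S_a$ on $\cC_2$ with generator $L_\Sigma$, and $\frac{d}{da}S_{-a}c^\pm S_af=0$. Since isometries in $SO^\uparrow(1,4)$ preserve $\bq$ and commute with $G_2$, the lemma follows.
\end{proof}

\section{The modified Euclidean vacuum}\label{s:mod}

The projection $\Pi$ deletes the types $(1,1)$ and $(1,-1)$, and $\Pi'$ deletes in addition the type $(1,0)$. Both preserve $\cE$, $\cE_\TT$, $\cF$ and $\Fw$. Both commute with $O(4)$, since reflections exchange $(\ell,m)$ and $(\ell,-m)$. As in \cite{GW}, spacetime covariances are obtained by first passing to the traceless gauge.

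\begin{definition}
The spacetime covariances of $\omega_\md$ are
\[
\Lambda^\pm_\md(u,v)=\lambda^\pm_\md(R_\Sigma\varrho G_2u,R_\Sigma\varrho G_2v).
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:2}]
The argument applies verbatim with $\Pi'$ in place of $\Pi$. The forms $\Lambda^\pm_\md$ are continuous, Hermitian and $O(4)$-invariant, and they vanish on $\Ranc D_2$. We check \eqref{e:state}, using \eqref{e:test}.

\emph{i)} For $f\in\cE$ we have $\Pi R_\Sigma f-f\in\cF$, by \eqref{e:RS} and Prop.~\ref{p:count}\,(1). Since $\lambda^+-\lambda^-=\bq$ and $\bq=0$ on $\cE\times\cF$, this gives \emph{i)}.

\emph{ii)} The operator $\Pi R_\Sigma$ preserves $\cE$ and $\Fw$, and $\lambda^\pm=0$ on $\cE\times\Fw$ by Prop.~\ref{p:gauge}.

\emph{iii)} For $f\in\cE$, the number $\lambda^\pm_\md(f,f)$ is the sum of $\lambda^\pm(f^\sigma,f^\sigma)$ over the types which are not deleted. Each term is non-negative by Prop.~\ref{p:sign}.

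It remains to check the Hadamard condition. We have $R_\Sigma\varrho G_2=\varrho G_2R$, and different types are orthogonal for $\lambda^\pm$. Therefore
\[
\Lambda^\pm_\md(u,v)=\Lambda^\pm(Ru,Rv)-\lambda^\pm\big((1-\Pi)\varrho G_2Ru,(1-\Pi)\varrho G_2Rv\big).
\]
The first term is Hadamard by Prop.~\ref{p:had}, since $R$ is a differential operator. The map $1-\Pi$ has finite rank, and each of its coordinates has the form $\bq_2(f,\cdot)$ with $f$ smooth. By \eqref{e:qG}, the second term then has a smooth kernel.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:extra}]
(1) By Prop.~\ref{p:sign} there is $f\in\cF^{(1,0)}$ with $\lambda^\pm(f,f)>0$. By \eqref{e:RS}, $g=R_\Sigma f$ lies in $\cF_\TT$ and $g-f\in\Fw$. As $g$ has type $(1,0)$, we get $\lambda^\pm_\md(g,g)=\lambda^\pm(f,f)>0$.

On the other hand, every element of $\Pi'\cF$ can be written as $K_\Sigma w$ where $w$ has no component of type $(1,m)$. Then $\xi_w=0$, and Prop.~\ref{p:gauge} gives $\lambda^\pm=0$ on $\cE\times\Pi'\cF$.

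(2) Let $u\in\Kerc\delta$ and $f=\varrho G_2u$. For $\sigma=(1,m)$, the component $u^\sigma$ is again in $\Kerc\delta$, and $\varrho G_2u^\sigma=f^\sigma\in\cF$ by Prop.~\ref{p:count}\,(1). We now use a standard argument, cf.\ \cite{HS}. We have $G_2u^\sigma=KG_1w=G_2Kw$ with $w$ compactly supported. Hence $u^\sigma=Kw+D_2v$ with $v$ compactly supported. Applying $\delta$ gives $D_1(w+\delta v)=0$, so $w=-\delta v$ and $u^\sigma=Pv$. By \eqref{e:test}, $f^\sigma\in\Fw$.

It follows that $\Pi R_\Sigma f-f$ and $\Pi'R_\Sigma f-f$ lie in $\Fw$. Since $\lambda^\pm=0$ on $\cE\times\Fw$, the modified covariances equal $\Lambda^\pm$ on $\Kerc\delta$. The last claim follows from Lemma~\ref{l:inv}.
\end{proof}

\begin{remark}\label{r:sign}
The boosts are lost in the proof of \cite[Lemma~6.7]{GW}. In the notation used there, orthogonality to the boosts is a condition on $f_{1s}-\vec\delta f_{0\Sigma}$, whereas tracelessness gives $f_{1s}+\vec\delta f_{0\Sigma}=0$. The second condition does not imply the first.

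One can also see, independently of any sign, that six modes cannot suffice. By Lemma~\ref{l:inv}, $SO^\uparrow(1,4)$ acts on the quotient of $\cF_\TT$ by the null space of $\lambda^\pm|_{\cF_\TT}$. If this quotient were $\cE_{\TT,4}$, it would be a non-trivial finite-dimensional unitary representation of a non-compact simple Lie group, which is impossible. By \eqref{e:key}, the quotient is in fact ten-dimensional, with signature $(4,6)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} B.~Allen. Graviton propagator in de Sitter space. \emph{Phys. Rev. D} 34, 1986.

\bibitem{BGP} C.~B\"ar, N.~Ginoux, and F.~Pf\"affle. \emph{Wave Equations on Lorentzian Manifolds and Quantization}. European Mathematical Society, 2007.

\bibitem{BEM} J.~Bros, H.~Epstein, and U.~Moschella. Analyticity properties and thermal effects for general quantum field theory on de Sitter space-time. \emph{Commun. Math. Phys.} 196:535--570, 1998.

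\bibitem{FaH} M.~Faizal and A.~Higuchi. Physical equivalence between the covariant and physical graviton two-point functions in de Sitter spacetime. \emph{Phys. Rev. D} 85, 2012. arXiv:1107.0395.

\bibitem{FH} C.~J. Fewster and D.~S. Hunt. Quantization of linearized gravity in cosmological vacuum spacetimes. \emph{Rev. Math. Phys.} 25:1330003, 2013.

\bibitem{G} C.~G\'erard. Hadamard states for linearized gravity on spacetimes with compact Cauchy surfaces. \emph{Commun. Math. Phys.} 405, 2024.

\bibitem{GMoW} C.~G\'erard, M.~Molodyk, and M.~Wrochna. Hadamard states for linearized gravity on asymptotically flat spacetimes. arXiv:2610.31214, 2026.

\bibitem{GMW} C.~G\'erard, S.~Murro, and M.~Wrochna. Wick rotation of linearized gravity in Gaussian time and Calder\'on projectors. \emph{Ann. Henri Poincar\'e} 26:4461--4528, 2025.

\bibitem{GW2} C.~G\'erard and M.~Wrochna. Analytic Hadamard states, Calder\'on projectors and Wick rotation near analytic Cauchy surfaces. \emph{Commun. Math. Phys.} 366:29--65, 2019.

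\bibitem{GW} C.~G\'erard and M.~Wrochna. IR-fixed Euclidean vacuum for linearized gravity on de Sitter space. arXiv:2405.00866. Statement numbers refer to the version in which $\pi$ removes the six-dimensional space $\cE_{\TT,4}$.

\bibitem{GHL} J.~Gibbons, A.~Higuchi, and W.~C.~C. Lima. Infrared problem in the Faddeev--Popov-ghost propagator in perturbative quantum gravity in de Sitter spacetime. arXiv:2101.07268, 2021.

\bibitem{HS} T.-P. Hack and A.~Schenkel. Linear bosonic and fermionic quantum gauge theories on curved spacetimes. \emph{Gen. Relativ. Gravit.} 45:877--910, 2013.

\bibitem{HW} A.~Higuchi and R.~H. Weeks. The physical graviton two-point function in de Sitter spacetime with $S^3$ spatial sections. \emph{Class. Quantum Grav.} 20:3005, 2003.

\bibitem{H} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 2nd edition, 1990.

\bibitem{K} A.~W. Knapp. \emph{Lie Groups Beyond an Introduction}. Birkh\"auser, 2nd edition, 2002.

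\bibitem{MN} C.~B. Morrey and L.~Nirenberg. On the analyticity of the solutions of linear elliptic systems of partial differential equations. \emph{Comm. Pure Appl. Math.} 10:271--290, 1957.

\bibitem{Mo} I.~A. Morrison. On cosmic hair and ``de Sitter breaking'' in linearized quantum gravity. arXiv:1302.1860, 2013.

\bibitem{S} Z.~Sun. A note on the representations of $SO(1,d+1)$. arXiv:2111.04591, 2021.

\end{thebibliography}

\end{document}
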